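\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ffi}{\varphi}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}
\newcommand{\esssup}{\mathop{\rm ess\,sup}}

\title[Matrix-Weighted Triebel-Lizorkin Spaces]
{A Short Proof of the $\varphi$-Transform Characterization of Matrix-Weighted Triebel-Lizorkin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frazier and Roudenko that, for a matrix weight $W \in A_p$ and all $\alpha \in \R$, $0<p<\infty$, $0<q\leq\infty$, the quasi-norm of $\dot{F}^{\alpha q}_p(W)$ is equivalent to its discrete version and to the two versions defined by reducing operators. The central weighted inequality follows from a Vitali-type selection when $q \geq p$ and from a telescoping sum when $q<p$. No reverse H\"older inequality, interpolation theorem, weighted maximal operator, or almost diagonal matrix is needed. The outside tools are Poisson summation and the scalar, unweighted Fefferman-Stein inequality.
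\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Triebel-Lizorkin spaces measure a distribution by the size of its Littlewood-Paley pieces (see \cite{T} for background). Frazier and Jawerth \cite{FJ1}, \cite{FJ2} showed that these pieces can be replaced by their samples on dyadic lattices, the $\ffi$-transform coefficients, so that each of these spaces is described by a sequence space.

Matrix $A_p$ weights were introduced by Treil and Volberg \cite{TV}, Nazarov and Treil \cite{NT}, and Volberg \cite{V}. The associated Besov spaces were studied in \cite{R} and \cite{FR1}. The Triebel-Lizorkin case is harder, because the sum over scales is taken before the integral and the weight cannot be averaged one cube at a time. It was settled by Frazier and Roudenko \cite{FR2}. The purpose of this paper is to prove their main theorem, in its full range, by elementary means.

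We begin with the definitions. For $j \in \Z$, let $\cD_j$ consist of the cubes $Q = 2^{-j}(k + [0,1)^n)$, $k \in \Z^n$, with side length $\ell(Q) = 2^{-j}$ and corner $x_Q = 2^{-j}k$. Let $\cD = \bigcup_j \cD_j$. We write $\hat{f}(\xi) = \int f(x) e^{-ix\cdot\xi}\,dx$. The class $\cA$ consists of the Schwartz functions $\ffi$ on $\R^n$ such that $\hat{\ffi}$ is supported in $\{1/2 \leq |\xi| \leq 2\}$ and $|\hat{\ffi}|$ is bounded away from zero on $\{3/5 \leq |\xi| \leq 5/3\}$. Set
\[ \ffi_j(x) = 2^{jn}\ffi(2^jx), \qquad \ffi_Q(x) = |Q|^{-1/2}\ffi\big((x-x_Q)/\ell(Q)\big). \]
The notation $\vec{f} \in \cS'/\cP$ means that $\vec{f}$ has $m$ components, each a tempered distribution modulo polynomials. Convolutions, and the pairing $\langle \vec{f}, \ffi_Q \rangle = \vec{f}\,(\overline{\ffi_Q})$, act on each component.

A matrix weight is a measurable function $W$ on $\R^n$ whose values are $m \times m$ matrices, positive definite a.e. Let $\Vert\cdot\Vert$ be the operator norm. For $1<p<\infty$ and $p' = p/(p-1)$, we say that $W \in A_p$ if
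\begin{equation} \label{Ap}
\sup_R \avg{R} \left( \avg{R} \Vert W^{1/p}(x)W^{-1/p}(y)\Vert^{p'} dy \right)^{p/p'} dx < \infty,
\end{equation}
where $R$ runs over all cubes. For $0<p\leq 1$ the condition is
\begin{equation} \label{Apsmall}
\sup_R \, \esssup_{y \in R} \avg{R} \Vert W^{1/p}(x)W^{-1/p}(y)\Vert^{p} \, dx < \infty.
\end{equation}
Positive definite matrices $\{A_Q\}_{Q \in \cD}$ are reducing operators of order $p$ for $W$ if
\begin{equation} \label{reducing}
|A_Q \vec{v}\,|^p \approx \avg{Q} |W^{1/p}(x)\vec{v}\,|^p \, dx,
\end{equation}
uniformly in $Q \in \cD$ and $\vec{v} \in \C^m$ (for their existence, see \cite{G} and \cite{FR1}). Here $X \approx Y$ means $C^{-1}Y \leq X \leq CY$, infinite values being allowed.

For a countable family of functions, $\Vert \{u_i\} \Vert_{L^p(\ell^q)}$ is the $L^p(\R^n)$ quasi-norm of $(\sum_i |u_i|^q)^{1/q}$, or of $\sup_i |u_i|$ if $q=\infty$. Given $\ffi \in \cA$, four spaces of distributions $\vec{f} \in \cS'/\cP$ or of sequences $\vec{s} = \{\vec{s}_Q\}_{Q\in\cD}$ in $\C^m$ are defined by the finiteness of the following quantities:
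\begin{align*}
&\text{(i)} & \Vert \vec{f}\, \Vert_{\dot{F}^{\alpha q}_p(W)} &= \big\Vert \{ 2^{j\alpha} |W^{1/p} \ffi_j \ast \vec{f}\,| \}_{j \in \Z} \big\Vert_{L^p(\ell^q)}, \\
&\text{(ii)} & \Vert \vec{s}\, \Vert_{\dot{f}^{\alpha q}_p(W)} &= \big\Vert \{ |Q|^{-\alpha/n-1/2} |W^{1/p} \vec{s}_Q| \chi_Q \}_{Q \in \cD} \big\Vert_{L^p(\ell^q)}, \\
&\text{(iii)} & \Vert \vec{f}\, \Vert_{\dot{F}^{\alpha q}_p(\{A_Q\})} &= \big\Vert \{ 2^{j\alpha} |A_Q \, \ffi_j \ast \vec{f}\,| \chi_Q \}_{j \in \Z,\, Q \in \cD_j} \big\Vert_{L^p(\ell^q)}, \\
&\text{(iv)} & \Vert \vec{s}\, \Vert_{\dot{f}^{\alpha q}_p(\{A_Q\})} &= \big\Vert \{ |Q|^{-\alpha/n-1/2} |A_Q \vec{s}_Q| \chi_Q \}_{Q \in \cD} \big\Vert_{L^p(\ell^q)}.
\end{align*}

The result to be proved is \cite[Theorem 1.1]{FR2}.

\begin{Thm}[Frazier-Roudenko] \label{main}
Let $\alpha \in \R$, $0<p<\infty$, $0<q\leq\infty$, and $\ffi \in \cA$. Let $W \in A_p$, with reducing operators $\{A_Q\}_{Q \in \cD}$ of order $p$. Then, for every $\vec{f} \in \cS'/\cP$ and $\vec{s} = \{\langle \vec{f}, \ffi_Q \rangle\}_{Q \in \cD}$,
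\[ \Vert \vec{f}\, \Vert_{\dot{F}^{\alpha q}_p(W)} \approx \Vert \vec{f}\, \Vert_{\dot{F}^{\alpha q}_p(\{A_Q\})} \approx \Vert \vec{s}\, \Vert_{\dot{f}^{\alpha q}_p(\{A_Q\})} \approx \Vert \vec{s}\, \Vert_{\dot{f}^{\alpha q}_p(W)}. \]
In particular, the four quantities are all finite or all infinite. Replacing $\ffi$ by another element of $\cA$ gives equivalent quantities.
\end{Thm}

The main difficulty is to bound the quasi-norms involving $W$ by those involving $\{A_Q\}$. This requires an $L^p(\ell^q)$ estimate for the multipliers $\Vert W^{1/p}A_Q^{-1}\Vert \chi_Q$, which is Theorem \ref{multiplier} below and Corollary 3.8 in \cite{FR2}. There it is deduced from two results. The first is an $L^{p+\epsilon}$ bound for the supremum of the multipliers, which goes back to Christ and Goldberg \cite{CG}, \cite{G} and rests on the reverse H\"older inequality and an iterated stopping time. The second is a theorem of Nazarov \cite[Theorem 3.7]{FR2}, proved by duality, an induction over scales, and complex interpolation. The rest of the proof in \cite{FR2} passes through almost diagonal matrices and smooth molecules.

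The extensions in \cite{BHYY1} and \cite{BHYY2} also rely on Nazarov's theorem. Bu, Chen, Hyt\"onen, Yang, and Yuan \cite{BCHYY} give a streamlined treatment, in several parameters, that handles function and sequence spaces together; they obtain the multiplier estimate from interpolation in $p$ and a matrix-weighted maximal inequality. Waters \cite{W} extends the equivalence of the sequence spaces by means of vector-valued bounds for maximal operators of Christ-Goldberg type. Hyt\"onen, Li, Yang, and Yuan \cite{HLYY} use a reverse H\"older inequality to treat operator weights, under an upper bound on $q$. For a stopping time approach to the Haar square function on $L^p(W)$, see Isralowitz \cite{I}.

Nazarov's theorem concerns arbitrary multipliers subject to a size condition. Our proof is shorter because it uses a multiplicative relation, \eqref{chain} below, between the particular multipliers at hand. With this relation, integrability at the exponent $p$ itself is enough, and that is immediate from \eqref{reducing}.

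Several ingredients are borrowed. Passing to large subsets of cubes is a device of \cite[Proposition 2.7]{FJ2} and \cite[Theorem 3.4]{FR2}. Lemma \ref{selection} is a form of the Christ-Goldberg estimate, proved here by Vitali's selection rule, and sorting cubes by level sets is familiar from \cite{CG} and \cite{G}. The telescoping inequality \eqref{telescope} is standard; see \cite{COV}, and Nazarov's proof, where it is applied to unweighted averages. Lemmas \ref{basic} and \ref{doubling} are known, and we include proofs. Sampling on a shifted lattice and averaging over the shift come from \cite[Theorems 2.4 and 3.5]{FR2}, following \cite{FJ1}; we apply this to two test functions at once, which makes almost diagonal matrices unnecessary.

Section \ref{weights} contains the multiplier estimate. In Section \ref{functions} we show that each of (i)--(iv) is equivalent to a single auxiliary quantity (Theorem \ref{equiv}), and Theorem \ref{main} follows. Throughout, the hypotheses of Theorem \ref{main} are in force. Constants may depend on $n, m, \alpha, p, q$, the test functions, and the constants in \eqref{Ap}--\eqref{reducing}.

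\section{Comparison of the weight with its reducing operators} \label{weights}

Write $V = W^{1/p}$. After changing $W$ on a null set, we may assume that $V$ is positive definite everywhere. For $Q \in \cD$, define
\[ \gamma_Q(x) = \Vert V(x)A_Q^{-1}\Vert \chi_Q(x), \qquad \delta_Q(x) = \Vert A_QV^{-1}(x)\Vert \chi_Q(x). \]

\begin{Thm} \label{multiplier}
For every family $\{t_Q\}_{Q \in \cD}$ of non-negative numbers,
\[ \Vert \{ t_Q\gamma_Q \} \Vert_{L^p(\ell^q)} \leq C \Vert \{ t_Q\chi_Q \} \Vert_{L^p(\ell^q)}. \]
\end{Thm}

The weight enters the proof through the next lemma.

\begin{Lemma} \label{basic}
For every $Q \in \cD$, we have $\int \gamma_Q^p \leq C|Q|$ and $\int \delta_Q \leq C|Q|$.
\end{Lemma}

\begin{proof}
The norm of an $m \times m$ matrix $B$ is comparable to the largest length of its columns. Applying \eqref{reducing} to each column gives
\begin{equation} \label{columns}
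\Vert A_QB\Vert^p \approx \avg{Q} \Vert V(x)B\Vert^p \, dx .
\end{equation}
The choice $B = A_Q^{-1}$ proves the first estimate. If $p \leq 1$, the choice $B = V^{-1}(y)$ and \eqref{Apsmall} give $\delta_Q(y) \leq C$ a.e.

Suppose $p>1$. Then $V^{-1}$ is locally integrable, since the inner integral in \eqref{Ap} is finite for some $x$. Taking adjoints, $\delta_Q = \Vert V^{-1}A_Q\Vert$ on $Q$, so it suffices to bound the average of $|V^{-1}A_Q\vec{e}\,|$ for each unit vector $\vec{e}$. Let $\vec{w}(y)$ be the unit vector in the direction of $V^{-1}(y)A_Q\vec{e}$, and let $\vec{v} = \avg{Q} V^{-1}\vec{w}$. Then
\[ \avg{Q} |V^{-1}A_Q\vec{e}\,| = \avg{Q} \langle V^{-1}A_Q\vec{e}, \vec{w} \rangle = \langle \vec{e}, A_Q\vec{v} \rangle \leq |A_Q\vec{v}\,|. \]
By \eqref{reducing}, H\"older's inequality, and \eqref{Ap},
\[ |A_Q\vec{v}\,|^p \leq C \avg{Q} \left( \avg{Q} \Vert V(x)V^{-1}(y)\Vert \, dy \right)^p dx \leq C. \qedhere \]
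\end{proof}

By Lemma \ref{basic} and Chebyshev's inequality, we can fix $K$ such that, for all $Q \in \cD$, the set
\[ E_Q = \{ y \in Q : \gamma_Q(y) \leq K \text{ and } \delta_Q(y) \leq K \} \]
satisfies $|E_Q| \geq |Q|/2$. The factorization
\[ V(x)A_P^{-1} = V(x)A_Q^{-1} \cdot A_QV^{-1}(y) \cdot V(y)A_P^{-1} \]
shows that, for all $P, Q \in \cD$,
\begin{equation} \label{chain}
\gamma_P(x) \leq K\gamma_Q(x)\gamma_P(y) \qquad \text{if } x \in P \cap Q \text{ and } y \in P \cap E_Q.
\end{equation}

\begin{Lemma} \label{selection}
For every finite family $\cQ \subseteq \cD$,
\[ \int_{\R^n} \max_{P \in \cQ} \gamma_P^p \leq C \, \Big| \bigcup_{P \in \cQ} P \Big|. \]
\end{Lemma}

\begin{proof}
Go through $\cQ$ from the largest cubes to the smallest, and keep a cube $Q$ if $E_Q$ is disjoint from $E_{Q'}$ for every $Q'$ already kept. For each $P \in \cQ$ there is then a kept cube $Q$, possibly $P$ itself, with $\ell(Q) \geq \ell(P)$ and $E_P \cap E_Q \neq \emptyset$. Hence $P \subseteq Q$, and \eqref{chain} with $y \in E_P \cap E_Q$ gives $\gamma_P \leq K^2\gamma_Q$. By Lemma \ref{basic},
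\[ \int \max_{P \in \cQ} \gamma_P^p \leq K^{2p} \sum_{Q \text{ kept}} \int \gamma_Q^p \leq C \sum_{Q \text{ kept}} |E_Q|. \]
The sets in the last sum are disjoint subsets of $\bigcup_{P \in \cQ} P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiplier}]
By monotone convergence, we may assume that $\cQ = \{Q : t_Q>0\}$ is finite. Let
\[ G(x) = \Vert \{t_Q\gamma_Q(x)\} \Vert_{\ell^q}, \qquad H(x) = \Vert \{t_Q\chi_Q(x)\} \Vert_{\ell^q}. \]
We must show that $\Vert G\Vert_{L^p} \leq C\Vert H\Vert_{L^p}$.

\medskip

\emph{The case $p \leq q \leq \infty$.} For $Q \in \cQ$ let $h_Q = \Vert \{t_P\}_{P \supseteq Q} \Vert_{\ell^q}$, and let
\[ \cQ_k = \{ Q \in \cQ : 2^k < h_Q \leq 2^{k+1} \}, \qquad k \in \Z. \]
Since $H \geq h_Q$ on $Q$, the cubes of $\cQ_k$ lie in $\{H>2^k\}$. The cubes of $\cQ_k$ that contain a point $x$ all contain the smallest one among them, so $\Vert \{t_P\chi_P(x)\}_{P \in \cQ_k} \Vert_{\ell^q} \leq 2^{k+1}$. Using $\Vert\cdot\Vert_{\ell^q} \leq \Vert\cdot\Vert_{\ell^p}$ in the index $k$, we get
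\[ G^p \leq \sum_{k} \Vert \{t_P\gamma_P\}_{P \in \cQ_k} \Vert_{\ell^q}^p \leq \sum_k 2^{(k+1)p} \max_{P \in \cQ_k} \gamma_P^p, \]
where empty families contribute zero. By Lemma \ref{selection},
\[ \int G^p \leq C \sum_k 2^{kp} \, |\{H>2^k\}| \leq C \int H^p. \]

\medskip

\emph{The case $q<p$.} For $Q \in \cQ$ let $G_Q = \big( \sum_{P \supseteq Q} t_P^q\gamma_P^q \big)^{1/q}$. As $Q$ descends through the cubes of $\cQ$ containing $x$, the numbers $G_Q(x)^q$ are the partial sums of $G(x)^q$. Applying $b^{p/q} - a^{p/q} \leq \frac{p}{q}(b-a)b^{p/q-1}$, valid for $0 \leq a \leq b$, to consecutive partial sums gives
\begin{equation} \label{telescope}
G^p \leq \frac{p}{q} \sum_{Q \in \cQ} t_Q^q \, \gamma_Q^q \, G_Q^{p-q}.
\end{equation}
By \eqref{chain}, $G_Q(x) \leq K\gamma_Q(x)G(y)$ for $x \in Q$ and $y \in E_Q$. Thus, by Lemma \ref{basic} and $|E_Q| \geq |Q|/2$,
\[ \int \gamma_Q^q \, G_Q^{p-q} \leq K^{p-q} \Big( \inf_{E_Q} G^{p-q} \Big) \int \gamma_Q^p \leq C \int_Q G^{p-q}. \]
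Integrating \eqref{telescope} and using H\"older's inequality, we obtain
\[ \int G^p \leq C \int H^qG^{p-q} \leq C \Vert H\Vert_{L^p}^q \Vert G\Vert_{L^p}^{p-q}. \]
Since $\cQ$ is finite, $\Vert G\Vert_{L^p}<\infty$ by Lemma \ref{basic}, and the result follows.
\end{proof}

\begin{Rem}
Finite dimensionality was used in Lemma \ref{basic}, to pass from vectors to operator norms. Some such use is unavoidable: for operator weights in infinite dimensions, the equivalence of the averaging and non-averaging spaces can fail when $q=\infty$ \cite{HLYY}.
\end{Rem}

\section{Equivalence of the function and sequence spaces} \label{functions}

For a sequence $\vec{g} = \{\vec{g}_j\}_{j \in \Z}$ of measurable $\C^m$-valued functions, let
\[ \Vert \vec{g}\, \Vert_W = \Vert \{2^{j\alpha}|V\vec{g}_j|\} \Vert_{L^p(\ell^q)}, \qquad \Vert \vec{g}\, \Vert_A = \Vert \{2^{j\alpha}|\mathbf{A}_j\vec{g}_j|\} \Vert_{L^p(\ell^q)}, \]
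where $\mathbf{A}_j = \sum_{Q \in \cD_j} A_Q\chi_Q$. Fix $\vec{f} \in \cS'/\cP$. For $\eta \in \cA$, each $\eta_j \ast \vec{f}$ is independent of the representative of $\vec{f}$, and is a smooth function whose derivatives grow at most polynomially. So we may define
\[ t_Q(\eta) = 2^{j\alpha} \sup_{x \in Q} |A_Q \, \eta_j \ast \vec{f}(x)| \quad (Q \in \cD_j), \qquad \cN(\eta) = \Vert \{t_Q(\eta)\chi_Q\} \Vert_{L^p(\ell^q)}. \]

\begin{Thm} \label{equiv}
Let $\ffi, \eta \in \cA$, and let $\vec{g}$ be either of the two sequences
\begin{equation} \label{choices}
\vec{g}_j = \ffi_j \ast \vec{f} \qquad \text{or} \qquad \vec{g}_j = \sum_{Q \in \cD_j} \ffi_j \ast \vec{f}(x_Q) \, \chi_Q.
\end{equation}
Then $\Vert \vec{g}\, \Vert_W \approx \Vert \vec{g}\, \Vert_A \approx \cN(\eta)$, with constants independent of $\vec{f}$.
\end{Thm}

We will use the Fefferman-Stein inequality \cite{FS} for the Hardy-Littlewood maximal operator $M$, taken over cubes:
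\begin{equation} \label{FS}
\Vert \{Mu_j\} \Vert_{L^a(\ell^b)} \leq C \Vert \{u_j\} \Vert_{L^a(\ell^b)}, \qquad 1<a<\infty, \quad 1<b\leq\infty.
\end{equation}
(For $b=\infty$ this is the maximal theorem applied to $\sup_j |u_j|$.)

We also need two lemmas. In both, $Q \in \cD_j$ and $P \in \cD_\nu$ with $|\nu-j| \leq 1$, and we write $d(Q,P) = 1 + 2^j|x_Q-x_P|$. Note that $P$ and $Q$ lie in a common cube $R$ with
\begin{equation} \label{common}
|R| \leq C\,d(Q,P)^n|P|.
\end{equation}

\begin{Lemma} \label{doubling}
With $\sigma = \min(1,p)$, we have $\Vert A_QA_P^{-1}\Vert \leq C\,d(Q,P)^{2n/\sigma}$.
\end{Lemma}

\begin{proof}
For $x \in E_Q$ and $y \in E_P$,
\[ \Vert A_QA_P^{-1}\Vert \leq \delta_Q(x) \Vert V(x)V^{-1}(y)\Vert \gamma_P(y) \leq K^2 \Vert V(x)V^{-1}(y)\Vert. \]
Hence, by \eqref{Apsmall}, or by \eqref{Ap} and H\"older's inequality,
\[ \Vert A_QA_P^{-1}\Vert^\sigma |E_Q||E_P| \leq C \int_R\int_R \Vert V(x)V^{-1}(y)\Vert^\sigma \, dy \, dx \leq C|R|^2. \]
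Now apply \eqref{common}.
\end{proof}

\begin{Lemma} \label{sampling}
Let $\ffi, \eta \in \cA$ and $N>0$. For all $j \in \Z$, $Q \in \cD_j$, and $y \in [0,1)^n$,
\[ t_Q(\eta) \leq C \sum_{\nu=j-1}^{j+1} \sum_{P \in \cD_\nu} d(Q,P)^{-N} \, 2^{\nu\alpha} |A_P \, \ffi_\nu \ast \vec{f}(x_P+2^{-\nu}y)|. \]
\end{Lemma}

\begin{proof}
Define $\psi \in \cA$ by $\hat{\psi} = \overline{\hat{\ffi}} / \sum_{\nu \in \Z} |\widehat{\ffi_\nu}|^2$, so that $\sum_\nu \widehat{\psi_\nu}\widehat{\ffi_\nu} = 1$ away from the origin. Since $\widehat{\eta_j}\widehat{\ffi_\nu} = 0$ for $|\nu-j| \geq 2$,
\[ \eta_j \ast \vec{f}(x) = \sum_{\nu=j-1}^{j+1} \int_{\R^n} \vec{F}_\nu(z) \, dz, \qquad \vec{F}_\nu(z) = (\eta_j \ast \psi_\nu)(x-z) \; \ffi_\nu \ast \vec{f}(z). \]
For fixed $x$, $\vec{F}_\nu$ is a Schwartz function whose Fourier transform is supported in $\{|\xi| \leq 4 \cdot 2^\nu\}$. Because $4<2\pi$, this transform vanishes at every nonzero point of $2\pi 2^\nu\Z^n$, and the Poisson summation formula reads
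\[ \int_{\R^n} \vec{F}_\nu(z) \, dz = 2^{-\nu n} \sum_{P \in \cD_\nu} \vec{F}_\nu(x_P+2^{-\nu}y). \]
The function $\eta_j \ast \psi_\nu = (\eta \ast \psi_{\nu-j})_j$ is a dilate of one of three fixed Schwartz functions. Therefore, for $x \in Q$ and $z \in P$,
\[ 2^{-\nu n} |\eta_j \ast \psi_\nu(x-z)| \leq C\,d(Q,P)^{-N-2n/\sigma}. \]
Apply $2^{j\alpha}A_Q$ to the resulting series for $\eta_j \ast \vec{f}(x)$, and use Lemma \ref{doubling} to replace $A_Q$ by $A_P$ in each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
For either sequence in \eqref{choices}, we have on $Q \in \cD_j$
\[ 2^{j\alpha}|A_Q\vec{g}_j| \leq t_Q(\ffi), \qquad 2^{j\alpha}|V\vec{g}_j| \leq t_Q(\ffi)\gamma_Q. \]
So Theorem \ref{multiplier} gives
\begin{equation} \label{upper}
\max(\Vert \vec{g}\, \Vert_W, \Vert \vec{g}\, \Vert_A) \leq C\cN(\ffi).
\end{equation}

For the opposite estimate, fix $r$ with $0<2r<\min(1,p,q)$. Take $N = 2n/r$ in Lemma \ref{sampling}, and use $(\sum a_i)^r \leq \sum a_i^r$. Then integrate over $y \in [0,1)^n$ if $\vec{g}$ is the first sequence in \eqref{choices}, and set $y=0$ if it is the second. In both cases, for $Q \in \cD_j$,
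\begin{equation} \label{averaged}
t_Q(\eta)^r \leq C \sum_{\nu=j-1}^{j+1} \sum_{P \in \cD_\nu} d(Q,P)^{-2n} \avg{P} \big( 2^{\nu\alpha}|A_P\vec{g}_\nu| \big)^r.
\end{equation}
Let $\{u_\nu\}$ be either $\{2^{\nu\alpha}|V\vec{g}_\nu|\}$ or $\{2^{\nu\alpha}|\mathbf{A}_\nu\vec{g}_\nu|\}$. Then $2^{\nu\alpha}|A_P\vec{g}_\nu| \leq (1+\delta_P)u_\nu$ on $P$. By the Cauchy-Schwarz inequality, Lemma \ref{basic} (recall that $2r<1$), and \eqref{common}, for every $x \in Q$,
\begin{equation} \label{CS}
\begin{split}
\avg{P} \big( 2^{\nu\alpha}|A_P\vec{g}_\nu| \big)^r &\leq C \left( \avg{P} u_\nu^{2r} \right)^{1/2} \\
&\leq C\,d(Q,P)^{n/2} \big( M(u_\nu^{2r})(x) \big)^{1/2}.
\end{split}
\end{equation}
Since $\sum_{P \in \cD_\nu} d(Q,P)^{-3n/2} \leq C$, it follows from \eqref{averaged} that
\[ \sum_{Q \in \cD_j} t_Q(\eta)\chi_Q \leq C \sum_{\nu=j-1}^{j+1} \big( M(u_\nu^{2r}) \big)^{1/(2r)}. \]
By \eqref{FS} with $a = p/(2r)$ and $b = q/(2r)$, we get $\cN(\eta) \leq C\Vert \{u_\nu\} \Vert_{L^p(\ell^q)}$. That is,
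\begin{equation} \label{lower}
\cN(\eta) \leq C\min(\Vert \vec{g}\, \Vert_W, \Vert \vec{g}\, \Vert_A).
\end{equation}
Together, \eqref{upper} and \eqref{lower} give $\cN(\eta) \leq C\cN(\ffi)$. As $\ffi, \eta \in \cA$ are arbitrary, also $\cN(\ffi) \leq C\cN(\eta)$. So $\cN(\ffi)$ may be replaced by $\cN(\eta)$ in \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The quantities (i) and (iii) are $\Vert \vec{g}\, \Vert_W$ and $\Vert \vec{g}\, \Vert_A$ for the first sequence in \eqref{choices}. The function $\tilde{\ffi}(x) = \overline{\ffi(-x)}$ belongs to $\cA$, and
\[ |Q|^{-1/2} \langle \vec{f}, \ffi_Q \rangle = \tilde{\ffi}_j \ast \vec{f}(x_Q), \qquad Q \in \cD_j. \]
Hence (ii) and (iv) are $\Vert \vec{g}\, \Vert_W$ and $\Vert \vec{g}\, \Vert_A$ for the second sequence in \eqref{choices}, formed with $\tilde{\ffi}$. Fix one $\eta \in \cA$. By Theorem \ref{equiv}, all four quantities are equivalent to $\cN(\eta)$, which does not involve $\ffi$.
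\end{proof}

\begin{Rem}
The same estimates give $\Vert \vec{s}\, \Vert_{\dot{f}^{\alpha q}_p(W)} \approx \Vert \vec{s}\, \Vert_{\dot{f}^{\alpha q}_p(\{A_Q\})}$ for every sequence $\vec{s}$, as in \cite[Theorem 3.1]{FR2}. One inequality is Theorem \ref{multiplier} with $t_Q = |Q|^{-\alpha/n-1/2}|A_Q\vec{s}_Q|$. For the other, note that \eqref{CS} holds for any sequence $\vec{g}$. Apply it with $P=Q$ and $\vec{g}_j = \sum_{Q \in \cD_j} |Q|^{-1/2}\vec{s}_Q\chi_Q$, and then use \eqref{FS}.
\end{Rem}

\end{document}
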